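\documentclass[10pt,conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\dicke}[2]{\ket{D^{#1}_{#2}}}
\newcommand{\dsu}[2]{U^{#1}_{#2}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\softO}{\widetilde{\mathcal{O}}}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\plog}{poly\,log}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Optimal-Depth Circuits for Dicke State Unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dicke state unitary $\dsu{n}{k}$ maps the unary encoding of each Hamming weight $\ell\le k$ to the $n$-qubit Dicke state $\dicke{n}{\ell}$. Because it accepts superpositions of weights, it also prepares and compresses symmetric states.

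We implement this unitary exactly and without ancilla qubits, for every $k\le n$, with
(i) depth $\bigO(\log n)$ and $\bigO(n)$ gates on all-to-all connectivity;
(ii) depth $\bigO(n_2)$ on every $n_1\times n_2$ grid with $n_1\le n_2$, and $\bigO(n)$ gates if the aspect ratio is at most $n^{1/6}$.
All four bounds are optimal up to constant factors. They extend to the preparation and exact compression of arbitrary symmetric states.

This removes the dependence on $k$ from the depths $\bigO(k\log\frac nk)$ and $\bigO(\sqrt{nk})$ and the gate count $\bigO(kn)$ of B\"artschi and Eidenbenz (2022), and from the improved depths of Yuan and Zhang (2025). The bounds in (i) were known for preparing one Dicke state of a fixed weight (Huang et al., 2026).
\end{abstract}

\section{Introduction}
\label{sec:intro}

A pure state of $n$ qubits is \emph{symmetric} if it is unchanged by every permutation of the qubits. The symmetric states form a space of dimension $n+1$, with an orthonormal basis given by the Dicke states~\cite{Dicke}
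\[
\dicke{n}{\ell}=\tbinom{n}{\ell}^{-1/2}\sum\nolimits_{x\in\{0,1\}^n,\ |x|=\ell}\ket{x},\qquad 0\le\ell\le n,
\]
where $|x|$ is the Hamming weight of $x$. Single Dicke states initialize constrained variational optimization~\cite{Hadfield}, and weighted superpositions of them initialize decoded quantum interferometry~\cite{DQI}.

B\"artschi and Eidenbenz~\cite{BE19,BE22} introduced one primitive that serves both purposes. Their Dicke state unitary $\dsu nk$ receives a weight $\ell\le k$ as \emph{quantum} input and outputs $\dicke n\ell$, leaving no other record of $\ell$. Its inverse compresses unknown symmetric states. Unlike the preparation of a fixed state, it cannot have its gate angles tuned to one weight.

\subsection*{Results and Relevance}
We construct circuits for $\dsu nn$, which is a valid $\dsu nk$ for every $k$. The model is that of~\cite{BE22}: arbitrary one- and two-qubit gates, no measurements, no error, and no qubits besides the $n$ outputs. We write $\softO$ to hide polylogarithmic factors.

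On all-to-all connectivity we obtain depth $\bigO(\log n)$ with $\bigO(n)$ gates (Theorem~\ref{thm:full}). On an $n_1\times n_2$ grid with $n_1\le n_2$ and $n=n_1n_2$ we obtain depth $\bigO(n_2)$ with $\bigO(n)+\softO(n^{2/5}n_2)$ gates (Theorem~\ref{thm:grid}). A square grid thus needs only depth $\bigO(\sqrt n)$ and $\bigO(n)$ gates. For $k=\Theta(n)$, the best bounds we know of in this model were depth $\bigO(n)$ and $\bigO(n^2)$ gates on both topologies, see Table~\ref{tbl}.

These results settle the asymptotic depth of $\dsu nk$ for all $k\geq 1$, on all-to-all connectivity and on all grids. Our constants are very large, and we claim no advantage at the size of present devices.

\begin{table*}[t]
\centering
\begin{tabular}{@{}llllll@{}}
\toprule
Task & Reference & Depth & Gates & Ancillas & Topology\\
\midrule
One state $\dicke nk$ & Huang et al.~\cite{Huang} & $\bigO(\log n)$ & $\bigO(n)$ & 0 & all-to-all\\
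 & \cite{Huang}, routed by Lemma~\ref{lem:route} & $\bigO(n_2\log n)$ & $\bigO(nn_2)$ & 0 & grid\\
\midrule
Symmetric states & Liu, Childs, Gottesman~\cite{LCG} & $\plog n$ & $\softO(n)$ & $\bigO(n\log n)$ & all-to-all\\
 & Gretta, Gupta, Joshi~\cite{GGJ} & $\bigO(\log n)$ & $\poly n$ & $\poly n$ & all-to-all\\
\midrule
Unitary $\dsu nk$ & B\"artschi, Eidenbenz~\cite{BE19} & $\bigO(n)$ & $\bigO(kn)$ & 0 & line\\
 & B\"artschi, Eidenbenz~\cite{BE22} & $\bigO(k\log\frac nk)$ & $\bigO(kn)$ & 0 & all-to-all\\
 & & $\bigO(\sqrt{nk})$ & $\bigO(kn)$ & 0 & grid, $n_2/n_1\le k$\\
 & Yuan, Zhang~\cite{YZ} & $\bigO(k+\log k\log\frac nk)$ & $\bigO(kn)$ & 0 & all-to-all\\
 & & $\bigO(k\log\frac nk+n_2)$ & & 0 & grid\\
 & \textbf{Theorem~\ref{thm:full}} & \boldmath$\bigO(\log n)$ & \boldmath$\bigO(n)$ & \textbf{0} & \textbf{all-to-all}\\
 & \textbf{Theorem~\ref{thm:grid}} & \boldmath$\bigO(n_2)$ & \boldmath$\bigO(n)+\softO(n^{2/5}n_2)$ & \textbf{0} & \textbf{grid}\\
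\bottomrule
\end{tabular}
\caption{Unitary circuits for Dicke states, symmetric states and the Dicke state unitary. Grids have size $n_1\times n_2$ with $n_1\le n_2$. The wide gates of~\cite{GGJ} are decomposed into two-qubit gates. The all-to-all gate count for~\cite{YZ} is taken from~\cite{Huang}.}
\label{tbl}
\end{table*}

\subsection*{Paper Organization}
Section~\ref{sec:related} discusses earlier results and the tools we borrow. Section~\ref{sec:prelim} reduces the problem to a block that splits a weight into many parts at once, and Section~\ref{sec:block} builds this block. Section~\ref{sec:recursive} arranges the blocks on each topology and proves the theorems. Section~\ref{sec:conclusion} lists open questions.

\section{Related Work}
\label{sec:related}

The first circuits for $\dsu nk$ had linear depth on a line~\cite{BE19}. The divide-and-conquer scheme of~\cite{BE22}, which generalizes a construction for $k=1$~\cite{Cruz}, repeatedly splits a unary weight into two parts. Yuan and Zhang~\cite{YZ} accelerated these splits by changing encodings and using idle output qubits as work space. We adopt both ideas. They also proved the depth lower bounds $\Omega(\log n)$ and $\Omega(n_2)$, and matched the latter for $k<n_2/n_1$.

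For one fixed weight, a biased product state can be projected~\cite{Childs} or amplified~\cite{ZYN} onto $\dicke nk$. Huang, Zi, He, Ye and Zheng~\cite{Huang} raised the initial overlap to a constant. They obtained depth $\bigO(\log n)$ and $\bigO(n)$ gates without ancillas on all-to-all connectivity. Their angles and sign tables depend on $k$, so their circuit does not implement $\dsu nk$. Their bounds are the special case of Theorem~\ref{thm:full} with a classical input. The grid entry for their circuit in Table~\ref{tbl} uses generic routing. A tailored layout might improve it, but would still serve only one weight.

Symmetric states can be prepared in low depth with additional resources: $\bigO(n\log n)$ ancillas~\cite{LCG}, polynomially many ancillas and wide gates~\cite{GGJ}, or measurements and feed-forward~\cite{LCM}. Compression is possible through the Schur transform~\cite{BCH}, which now has an approximate circuit of polylogarithmic depth~\cite{SU2}, or exactly with $\bigO(n^2)$ gates~\cite{PB,BE19}.

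Several of our tools adapt known ones. Serving many table lookups with one sorting network is due to Beals et al.~\cite{Beals}; see~\cite{Kretschmer} for mass production of diagonal unitaries by other means. Amplification by parallel trials is used for constant-depth circuits~\cite{Rosenthal,JV}. We combine it with exact amplitude amplification~\cite{BHMT} and quantum rejection sampling~\cite{ORR}. From classical sampling we take the harmonic envelope for unimodal distributions~\cite{Devroye} and the idea of solving for the last summand of a conditioned sum~\cite{DeSalvo}.

\section{Preliminaries and Main Idea}
\label{sec:prelim}

For an integer $\ell$, the state $\ket\ell$ is its binary representation. Logarithms are to base 2. A qubit is \emph{clean} if it is in state $\ket0$. Subroutines may use work qubits that start and end clean, and Section~\ref{sec:recursive} finds room for them among the $n$ outputs.

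\begin{definition}[\cite{BE19,BE22}]
A Dicke state unitary $\dsu nk$ is an $n$-qubit unitary that maps $\ket{0^{n-\ell}1^\ell}$ to $\dicke n\ell$ whenever $0\le\ell\le k$.
\end{definition}

It is more convenient to start from a binary input.

\begin{definition}[Encoders]
An encoder is an $n$-qubit unitary whose input is $\ket\ell$, $0\le\ell\le n$, padded with clean qubits. The \emph{Dicke encoder} outputs $\dicke n\ell$. The \emph{unary encoder} outputs $\ket{0^{n-\ell}1^\ell}$, with ones on qubits $1,\dots,\ell$. The \emph{one-hot encoder} outputs $\ket{e_\ell}$, which has a single one on qubit $\ell$, where $e_0=0^n$.
\end{definition}

An inverse unary encoder followed by a Dicke encoder is a $\dsu nn$. We aim for the following known lower bounds (see~\cite{YZ,Huang}).

\begin{lemma}\label{lem:lower}
For $0<k<n$, preparing $\dicke nk$ from a product state takes at least $n-1$ gates and depth $\frac12\log n$. On an $n_1\times n_2$ grid it takes depth at least $(n_2-1)/2$.
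\end{lemma}
\begin{proof}
Any two output bits have covariance $-k(n-k)/(n^2(n-1))\ne0$, so their backward light cones meet. Hence the two-qubit gates connect all qubits. In depth $d$, one cone meets at most $4^d$ cones, and on a grid only those of qubits within distance $2d$.
\end{proof}

We also use the standard simulation of classical circuits, which first bounds the fan-out and then computes, copies and uncomputes.

\begin{lemma}[\cite{HKP,Bennett}]\label{lem:classical}
Let $f$ have a Boolean circuit of fan-in 2, depth $d$ and size $S$, counting inputs and outputs. Then $\ket z\ket y\mapsto\ket z\ket{y\oplus f(z)}$ takes $\bigO(S)$ gates and depth $\bigO(d+\log S)$. The same holds for $\ket z\mapsto\ket{f(z)}$ on any set of inputs on which $f$ has an inverse with such a circuit.
\end{lemma}

In particular, $N\le n$ numbers of $\bigO(\log n)$ bits can be summed in depth $\bigO(\log n)$ with $N\plog n$ gates, using carry-save addition.

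\subsection{Main Idea}
Two-way splits need $\log n$ levels of recursion, which leaves only constant depth per level. We instead split $n$ qubits into about $n^{2/5}$ groups of about $n^{3/5}$ qubits in one step of depth $\bigO(\log n)$. The depths of successive levels then form a geometric series.

The group weights in a Dicke state are independent binomial variables conditioned on their sum. We generate all but one of them, solve for the last, and accept with probability proportional to its binomial weight. One trial succeeds with probability about $n^{-1/5}$, so about $n^{1/5}$ parallel trials suffice. All trials consult the same few tables, and we pay for each table only $\bigO(1)$ times.

Apart from one table of normalization constants, a split therefore costs $\softO(n^{3/5})$ gates. It fits into the idle qubits, and on a grid it fits into a small corner where routing is cheap. The normalization table is shared among sibling groups.

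\subsection{Hamming Weight Distribution}

\begin{definition}[Multiway Weight Distribution Block]
For a partition $n=m_1+\dots+m_r$, the \emph{Dicke block} maps $\ket\ell$, for all $0\le\ell\le n$, to
\[
\ket{H_\ell}=\tbinom n\ell^{-1/2}\!\!\sum_{x_1+\dots+x_r=\ell}\ \prod_{j=1}^r\tbinom{m_j}{x_j}^{1/2}\,\ket{x_1}\cdots\ket{x_r}.
\]
The partition is \emph{balanced} if $n^{3/5}\le m_j\le32n^{3/5}$ for all $j$ and the $m_j$ take at most four values.
\end{definition}

Applying a Dicke encoder on $m_j$ qubits to each $\ket{x_j}$ gives every string of weight $\ell$ the amplitude $\binom n\ell^{-1/2}$. A Dicke block followed by $r$ smaller Dicke encoders is thus a Dicke encoder.

The other encoders decompose in the same way, with classical blocks. Let $o_j=m_1+\dots+m_{j-1}$. The \emph{unary block} outputs $x_j=\min(m_j,\max(0,\ell-o_j))$. The \emph{one-hot block} outputs $x_j=\ell-o_j$ if $1\le\ell-o_j\le m_j$, and $x_j=0$ otherwise.

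Call a circuit \emph{$n$-light} if it has depth $\bigO(\log n)$ and $\softO(n^{3/5})$ gates and qubits on all-to-all connectivity. The two classical blocks are inverted by $\ell=\sum_jx_j$ and $\ell=\sum_{j:x_j>0}(x_j+o_j)$, respectively. A balanced partition has $r\le n^{2/5}$, so both are $n$-light by Lemma~\ref{lem:classical}.

\paragraph*{Comparison and Novelty}
For $r=2$ and unary registers, the Dicke block is the weight distribution block of~\cite{BE22}. What is new here is an exact circuit for polynomially large $r$, together with a recursion whose total cost is linear.

\section{Multiway Weight Distribution Circuits}
\label{sec:block}

This section assumes all-to-all connectivity and a supply of clean work qubits.

\subsection{Shared table lookups}
A \emph{table} of size $M$ is a fixed function $\theta\colon\{0,\dots,M-1\}\to\mathbb R$, padded so that $M$ is a power of two. A \emph{lookup} is the diagonal gate $\ket z\mapsto e^{\im\theta(z)}\ket z$.

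Lookups provide two further operations. First, an $R_y$ rotation with an angle depending on $z$ is diagonal after a fixed basis change of its target. It is therefore one lookup in a table of size $2M$. We say that we \emph{toss a coin of bias $\mu(z)$} when we rotate a clean qubit to $\sqrt{\mu(z)}\ket0+\sqrt{1-\mu(z)}\ket1$. Second, a bit flip depending on $z$ is diagonal in the Hadamard basis of its target. We can thus \emph{load} an integer $f(z)$ with one lookup per bit, in parallel on copies of $z$.

\begin{lemma}\label{lem:shared}
Any $N$ lookups in one table of size $M$, acting on disjoint registers, can be implemented together in depth $\bigO(\log(M+N))$ with $\softO(M+N)$ gates.
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_N$ be the addresses and $c_v=|\{j:z_j<v\}|$. Telescoping gives
\[
\sum_{j}\theta(z_j)=N\theta(M-1)-\sum_{v=1}^{M-1}\bigl(\theta(v)-\theta(v-1)\bigr)c_v .
\]
This is an affine function of the bits of the numbers $v+c_v$. It suffices to compute these numbers, apply one phase gate per bit, and uncompute.

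Sort the $K=M+N$ keys $2v$, for $0\le v<M$, and $2z_j+1$, for $1\le j\le N$. The key $2v$ arrives at position $v+c_v$, counted from zero. Append to each key its position and sort again, first by parity and then by value. The first $M$ records now list the required numbers in order.

The network of~\cite{AKS} sorts $K$ keys with $\bigO(\log K)$ layers of comparators. Build each comparator as a chain of constant-size cells, one per bit, starting at the most significant bit. A cell needs only its two bits from the previous layer and the state ($<$, $=$ or $>$) of the preceding cell. Every path through the circuit advances in layer or in bit position at each cell. Records have $\bigO(\log K)$ bits, so the Boolean depth is $\bigO(\log K)$ and the size is $\softO(K)$. Now apply Lemma~\ref{lem:classical}.
\end{proof}

This circuit cleans its work qubits on \emph{every} input. We may therefore treat lookups as ideal gates and substitute Lemma~\ref{lem:shared} at the end. Until then, the \emph{size} of a circuit counts its gates, lookups and qubits, and a \emph{round} is a layer that contains lookups.

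\subsection{Exact amplification of parallel trials}
Consider a circuit $A=\sum_z\ket z\bra z\otimes A_z$ that is controlled by a register $z$ and acts on an output register and on auxiliary qubits. We say that it \emph{yields} the unit vector $\ket{\psi_z}$ \emph{with probability $\eta_z$} if
\[
A_z\ket0\ket0=\sqrt{\eta_z}\,\ket{\psi_z}\ket0+\sqrt{1-\eta_z}\,\ket{\bot_z},
\]
where $\ket{\bot_z}$ is supported on nonzero values of the auxiliary qubits. We run about $1/\eta_z$ trials, keep a successful one, and erase the others.

\begin{lemma}\label{lem:boost}
Let $A$ have size $S$, depth $d$ and $\bigO(1)$ rounds. Let $T\ge2$ be a power of two and $c>0$ a constant. Then there is a circuit, controlled by $z$, that maps $\ket z\ket0$ exactly to $\ket z\ket{\psi_z}$ for all $z$ with $c\le T\eta_z\le\frac12$.

It has size $\bigO(TS\log T)$, depth $\bigO(d+\log(TS))$ and $\bigO(1)$ rounds. Besides ordinary gates it uses the tables of $A$, their negatives, and $\bigO(1)$ rotations $R_y$ whose angles depend only on $\eta_z$.
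\end{lemma}
\begin{proof}
Make $T$ copies of $z$ with CNOT trees, to be erased at the end. Fix $z$ and omit it from the notation. Define a circuit $V$ on $T$ trials, an index register and a check qubit:
\begin{enumerate}
\item Apply $A$ to the trials $0,\dots,T-1$.
\item Call a trial successful if its auxiliary qubits are all zero. XOR the indices of the successful trials into the index register. Flip the check qubit unless exactly one trial is successful.
\item Exchange trial $0$ with the trial named in the index register.
\item Apply Hadamard gates to the index register and $A^\dagger$ to the trials $1,\dots,T-1$.
\end{enumerate}
After Step 3, the component with check qubit $0$ is
\[
\sqrt{\eta(1-\eta)^{T-1}}\ \sum_{t=0}^{T-1}\ket t\otimes\ket\psi\ket0\otimes\ket\bot^{\otimes(T-1)} .
\]
Let $\Pi$ project all qubits except the output of trial $0$ onto zero. Since $\bra0A^\dagger\ket\bot=\sqrt{1-\eta}$, we get $\Pi V\ket0=\alpha\ket\psi\ket0$ with
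\[
\alpha=\sqrt{T\eta}\,(1-\eta)^{T-1}\ge\sqrt{T\eta}\,(1-T\eta)\ge\sqrt c/2 .
\]

Fix an integer $J=\bigO(1)$ such that $\gamma=\pi/(4J+2)$ satisfies $\sin\gamma\le\sqrt c/2$. Add to $V$ a coin of bias $(\sin\gamma/\alpha)^2$, and let $\Pi$ also project this coin onto zero. The amplitude is now exactly $\sin\gamma$. By~\cite{BHMT}, applying
\[
-V(I-2\ket0\bra0)V^\dagger(I-2\Pi)
\]
$J$ times to $V\ket0$ changes it to $\sin((2J+1)\gamma)=1$. The result is $\ket\psi\ket0$, with no phase depending on $z$.

Steps 2 and 3 and both reflections are given by Boolean circuits of size $\bigO(TS\log T)$ and depth $\bigO(\log(TS))$, and Step 3 is its own inverse. Lemma~\ref{lem:classical} gives the stated costs.
\end{proof}

\subsection{Binomial amplitudes}
Write $B_{m,p}(x)=\binom mxp^x(1-p)^{m-x}$, which is zero for $x\notin[0,m]$. To keep our tables small, we round the bias $\ell/n$ to one of $\bigO(\sqrt n)$ values. Put $\ell'=\min(\ell,n-\ell)$ and $\kappa=\max(1,\lfloor\sqrt{\ell'}\rfloor)^2$, and let
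\[
p=\begin{cases}\kappa/n&\text{if }\ell\le n/2,\\ 1-\kappa/n&\text{otherwise,}\end{cases}
\qquad\sigma=\sqrt{np(1-p)} .
\]
Both numbers depend only on the index $u$ that consists of $\lfloor\sqrt{\ell'}\rfloor$ and one bit for the case distinction. We write $p_u$ and $\sigma_u$. Comparing $\ell'$ with all squares up to $n$ computes $u$ with $\softO(\sqrt n)$ gates in depth $\bigO(\log n)$.

\begin{lemma}\label{lem:estimates}
For $n\ge2$ and $p,\sigma$ obtained from $\ell$ as above,
\begin{enumerate}
\item[(a)] $\sigma B_{m,p}(x)\le\sqrt{n/m}$ for all $m\ge1$ and all $x$;
\item[(b)] $e^{-10}\le\sigma B_{n,p}(\ell)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $|t|\le\pi$ we have
\[
|1-p+pe^{\im t}|^2=1-4p(1-p)\sin^2\tfrac t2\le e^{-4p(1-p)t^2/\pi^2}.
\]
Fourier inversion gives
\[
B_{m,p}(x)\le\frac1{2\pi}\int_{\mathbb R}e^{-2mp(1-p)t^2/\pi^2}dt=\sqrt{\frac{\pi/8}{mp(1-p)}} .
\]
This proves (a) and the upper bound in (b).

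For the lower bound we may assume $\ell\le n/2$ by symmetry. If $\ell=0$, then $B_{n,p}(0)=(1-1/n)^n\ge1/4$ and $\sigma^2\ge1/2$. Otherwise $\kappa\le\ell\le\kappa+2\sqrt\kappa$ and $\sigma^2\ge\kappa/2$. The entropy estimate for binomial coefficients~\cite[Ch.~10, Lemma~7]{MS} implies $B_{n,\ell/n}(\ell)\ge1/\sqrt{8\ell}$. Using $\ln t\le t-1$,
\begin{align*}
\ln\frac{B_{n,\ell/n}(\ell)}{B_{n,p}(\ell)}&=\ell\ln\frac\ell\kappa+(n-\ell)\ln\frac{n-\ell}{n-\kappa}\\
&\le(\ell-\kappa)^2/\sigma^2\le8 .
\end{align*}
As $\ell\le3\kappa\le6\sigma^2$, we get $\sigma B_{n,p}(\ell)\ge e^{-8}/\sqrt{48}\ge e^{-10}$.
\end{proof}

Call a table \emph{short} if it has size $\bigO(n^{3/5})$. Call a circuit \emph{small} if it has size $\plog n$, depth $\bigO(\log n)$ and $\bigO(1)$ rounds, and uses only short tables. For the next two lemmas, fix $1\le m\le32n^{3/5}$.

A table of $B_{m,p_u}(x)$ addressed by $(u,x)$ would have about $n^{11/10}$ entries, so we factor it into short tables. The factors may be huge or tiny. We add their binary exponents in a register and turn only their mantissas into separate coins.

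\begin{lemma}[Filter]\label{lem:filter}
Let $g$ be a short table with values between $n^{-\bigO(1)}$ and $n^{\bigO(1)}$. There is a small circuit, controlled by registers $u$, $v$ and $x\in\{0,\dots,m+1\}$, with the following property. Whenever $P=g(v)B_{m,p_u}(x)\le1$, it returns its other, initially clean, qubits to zero with amplitude exactly $\sqrt{2^{-9}P}$.
\end{lemma}
\begin{proof}
Let $Q=\bigO(n^{1/10})$ be the least power of two with $Q^6\ge m+2$, and write $x=\sum_{i=0}^5\xi_iQ^i$ in base $Q$. Then
\[
P=g(v)\cdot\tbinom mx\cdot(1-p_u)^m\cdot\prod_{i=0}^5\Bigl(\frac{p_u}{1-p_u}\Bigr)^{\xi_iQ^i}.
\]
These nine factors are addressed by $v$, $x$, $u$ and the pairs $(u,\xi_i)$. Each address takes $\bigO(n^{3/5})$ values. Write the $j$-th factor as $2^{E_j}\mu_j$ with $E_j\in\mathbb Z$ and $\frac12<\mu_j\le1$. For a zero factor, set $E_j=\mu_j=0$. Since $1/n\le p_u\le1-1/n$, each $E_j$ has $\bigO(\log n)$ bits.

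Load the $E_j$ and compute $F=\max(0,9-\sum_jE_j)$. Toss nine coins with biases $\mu_j$. For each position $t$, toss a coin of bias $2^{-2^t}$ controlled on bit $t$ of $F$. Then uncompute $F$ and the $E_j$. All coins are zero with amplitude $(2^{-F}\prod_j\mu_j)^{1/2}$.

If $P=0$, this amplitude is zero. Otherwise $1\ge P>2^{\sum_jE_j-9}$. Hence $F=9-\sum_jE_j$, and the amplitude is $\sqrt{2^{-9}P}$.
\end{proof}

\begin{lemma}[Sampler]\label{lem:sampler}
A small circuit, controlled by $u$, exactly implements
\[
\ket u\ket0\mapsto\ket u\sum\nolimits_x\sqrt{B_{m,p_u}(x)}\,\ket x .
\]
\end{lemma}
\begin{proof}
Let $q=\lceil\log(2m+2)\rceil$. A chain of controlled rotations prepares $q^{-1/2}\sum_{v=0}^{q-1}\ket{0^{q-v-1}1^{v+1}}$. For $i=0,\dots,q-2$ in this order, apply to bit $i$ a gate that maps $\ket1$ to $\ket+$, controlled on bit $i+1$. With $\bigO(q)$ gates we have prepared
\[
\sum_{y=1}^{2^q-1}\bigl(q\,2^{v(y)}\bigr)^{-1/2}\ket y,\qquad v(y)=\lfloor\log y\rfloor .
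\]

Let $x^*_u$ be a mode of $B_{m,p_u}$, which can be loaded from short tables. The map $x(y)=x^*_u+(-1)^y\lfloor y/2\rfloor$ is injective, and its range contains $\{0,\dots,m\}$. By unimodality, each of the $1+\lfloor y/2\rfloor$ integers from $x^*_u$ to $x(y)$ is at least as likely as $x(y)$. Therefore
\[
2^{v(y)-1}B_{m,p_u}(x(y))\le\frac{y/2}{1+\lfloor y/2\rfloor}\le1 .
\]

Compute $v(y)$ and $x(y)$, replacing the latter by $m+1$ if it lies outside $[0,m]$. Apply Lemma~\ref{lem:filter} with $g(v)=2^{v-1}$ for $0\le v<q$, and uncompute both numbers. This yields $\sum_y\sqrt{B_{m,p_u}(x(y))}\ket y$ with probability $\eta=2^{-10}/q$.

Now apply Lemma~\ref{lem:boost} with the least power of two $T\ge q$. Its additional rotations are ordinary gates, because $\eta$ does not depend on $u$. Finally, replace $y$ by $x(y)$ using Lemma~\ref{lem:classical}.
\end{proof}

\subsection{Assembling the block}
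Fix a balanced partition, and let $T$ be the least power of two with $T\ge n^{1/5}$. One trial $A$ is controlled by $\ell$ and its index $u$, and consists of three steps:
\begin{enumerate}
\item For all $j<r$ in parallel, prepare $\sum_{x_j}\sqrt{B_{m_j,p_u}(x_j)}\ket{x_j}$ by Lemma~\ref{lem:sampler}, using temporary copies of $u$.
\item Compute $x_r=\ell-\sum_{j<r}x_j$, replaced by $m_r+1$ if it lies outside $[0,m_r]$.
\item Apply Lemma~\ref{lem:filter} to $x_r$, with $m=m_r$, $v=u$ and $g(u)=\sigma_u/T$.
\end{enumerate}
Amplifying this trial gives the block.

\begin{lemma}\label{lem:block}
For every balanced partition of $n$, the Dicke block is implemented exactly by an $n$-light circuit that is interrupted by $\bigO(1)$ single lookups in tables of size at most $4n$. These \emph{long lookups} depend only on the partition.
\end{lemma}
\begin{proof}
The filter in Step 3 is applicable, since Lemma~\ref{lem:estimates}(a) gives $P\le\sqrt{n/m_r}/T\le1$. Whenever $\sum_jx_j=\ell$, we have
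\[
\prod_{j=1}^rB_{m_j,p_u}(x_j)=B_{n,p_u}(\ell)\,\tbinom n\ell^{-1}\prod_{j=1}^r\tbinom{m_j}{x_j}.
\]
Thus $A$ yields exactly $\ket{H_\ell}$, with probability
\[
\eta_\ell=2^{-9}\sigma_uB_{n,p_u}(\ell)/T .
\]
By Lemma~\ref{lem:estimates}(b), $2^{-9}e^{-10}\le T\eta_\ell\le2^{-9}$ for all $\ell$. We compute $u$, apply Lemma~\ref{lem:boost} and uncompute $u$, obtaining $\ket\ell\ket{H_\ell}$. XORing $\sum_jx_j$ into the first register erases $\ell$.

The additional rotations of Lemma~\ref{lem:boost} have angles determined by $\ell$. Each is one lookup in a table of size $2\cdot2^{\lceil\log(n+1)\rceil}\le4n$. These are the long lookups.

The remaining circuit has size $\softO(Tr+\sqrt n)=\softO(n^{3/5})$ and depth $\bigO(\log n)$. It contains at most four different samplers, and copies of one sampler run in lockstep. Hence it has $\bigO(1)$ rounds and uses $\plog n$ different tables, all short. Apply Lemma~\ref{lem:shared} to each table in each round, treating the tables of a round in parallel. This adds $\softO(n^{3/5})$ gates and $\bigO(\log n)$ depth.
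\end{proof}

\section{Topology-Dependent Recursive Structure}
\label{sec:recursive}

Both topologies use the same schedule. A \emph{region} is a set of qubits on all-to-all connectivity and a rectangle on a grid. Its \emph{shape} is its size or its pair of side lengths, respectively. A region of $\nu$ qubits receives its weight in a register of $\lceil\log(\nu+1)\rceil$ of its own qubits.

We build a tree of regions whose root contains all $n$ qubits. Regions with fewer than $\nu_0$ qubits are \emph{leaves}, where $\nu_0$ is a constant. Their encoders have exact circuits of constant size~\cite{Barenco}. Every other region is \emph{inner}. It is cut into children of at most four shapes whose sizes form a balanced partition, and regions of equal shape are cut alike. The cuts are specified below. Qubits are numbered in depth-first order.

The constants in Section~\ref{sec:block} do not depend on $\nu_0$. We can therefore take $\nu_0$ so large that, for every inner region of size $\nu$,
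\begin{itemize}
\item each $\nu$-light circuit used below has at most $\nu/2$ qubits;
\item each child has at most $\nu^{2/3}\le\nu/2$ qubits, and its register occupies at most half of them.
\end{itemize}

\paragraph*{Schedule}
We first run the block of the root, delivering its outputs to the registers of its children. We then \emph{expand} the root. Expanding a region $R$ of size $\nu$ means the following.
\begin{enumerate}
\item For each shape in turn, run the blocks of all inner children of that shape in lockstep, each inside its own child. They reach each long lookup simultaneously, with the same table. Serve these lookups together by Lemma~\ref{lem:shared}, borrowing clean qubits from $R$.
\item In parallel, expand all inner children and apply the encoders of all children that are leaves.
\end{enumerate}
In Step 1, at most $\nu^{2/5}$ lookups share a table of size $\bigO(\nu^{3/5})$, so the joint lookup is $\nu$-light. When it starts, at least half of the qubits of every child are unused and clean, at known positions. There is thus enough work space. By the decomposition in Section~\ref{sec:prelim} and linearity, the schedule implements the encoder that belongs to the chosen type of block.

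We charge to each inner region its own block, without the long lookups, and the joint lookups of its children. These are $\bigO(1)$ many $\nu$-light circuits, each with $\softO(\nu^{2/5})$ input and output qubits.

\paragraph*{Long lookups of the root}
These are the only lookups not yet served. We use one-hot decoding in a constant number of passes, as in~\cite{Huang}. Let $R'$ be a region of $n'\ge n/3$ qubits that the root's block leaves clean. Let $z<4n$ be the address, and extend the table $\theta$ by zeros. For $t=0,\dots,11$:
\begin{enumerate}
\item Compute $y=z-tn'+1$ if this lies in $[1,n']$, and $y=0$ otherwise. Move $y$ to the register of $R'$.
\item Run the one-hot encoder on $R'$.
\item Apply $\mathrm{diag}(1,e^{\im\theta(tn'+j-1)})$ to qubit $j$ of $R'$, for all $j$.
\item Undo Steps 2 and 1.
\end{enumerate}
Exactly one pass has $y\neq0$, and it applies the phase $e^{\im\theta(z)}$. We count the arithmetic for $y$ as part of the root's block, which remains $n$-light. The one-hot encoder needs no lookups, so the construction is not circular.

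\subsection{All-to-all connectivity}
Cutting an integer $L\ge w$ as evenly as possible into $\lfloor L/w\rfloor$ parts gives at most two different lengths, both in $[w,2w]$. We call this \emph{cutting at scale $w$}. For an inner region of size $\nu$, put $h=\lceil\nu^{3/10}\rceil$ and cut $\nu$ at scale $h^2$. This partition is balanced.

\begin{theorem}[All-to-all connectivity]\label{thm:full}
On all-to-all connectivity, the three encoders and $\dsu nn$ have exact ancilla-free circuits with depth $\bigO(\log n)$ and $\bigO(n)$ gates.
\end{theorem}
\begin{proof}
First omit the long lookups of the root. An inner region of size $\nu$ is charged depth $\bigO(\log\nu)$ and $\softO(\nu^{3/5})$ gates. Along a path from the root, $\log\nu$ is multiplied by at most $2/3$ at each step. The total depth is therefore $\bigO(\log n)$.

Spread the gates of each region evenly over its qubits. A qubit pays $\softO(\nu^{-2/5})=\bigO(\nu^{-1/3})$ for each inner region that contains it, and $\bigO(1)$ for its leaf. The sizes of these regions at least double towards the root, so each qubit pays $\bigO(1)$ in total.

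This proves the claim for the unary and one-hot encoders. The Dicke block of the root leaves at least $n/2$ qubits clean, which form $R'$. Its long lookups add $\bigO(1)$ one-hot encoders and layers of gates. Finally, $\dsu nn$ is composed of an inverse unary encoder and a Dicke encoder.
\end{proof}

\subsection{Grid connectivity}
Consider an inner $a\times b$ rectangle with $a\le b$ and $\nu=ab$, and again put $h=\lceil\nu^{3/10}\rceil$. Cut the short side at scale $a'=\min(a,h)$ and the long side at scale $b'=\lceil h^2/a'\rceil$. There are two cases.
\begin{itemize}
\item If $a\ge h$, then $a'=b'=h\le2b\nu^{-1/5}$, because $b\ge\sqrt\nu$. The children have aspect ratio at most 2.
\item If $a<h$, then $h\le b'\le2h^2/a\le8b\nu^{-2/5}$. The children keep the short side $a$.
\end{itemize}
In both cases $b'\le b$ for large $\nu_0$, and all sides of the children are $\bigO(b\nu^{-1/5})$. There are at most four shapes. Since $h^2\le a'b'\le2h^2$, their sizes lie in $[h^2,8h^2]\subseteq[\nu^{3/5},32\nu^{3/5}]$. The partition is balanced.

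\begin{lemma}\label{lem:route}
In a rectangle with sides at most $b$, a layer of $t$ gates on arbitrary disjoint pairs of qubits can be executed in depth $\bigO(b)$ with $\bigO(tb)$ gates, leaving all other qubits unchanged.
\end{lemma}
\begin{proof}
Every permutation of the rectangle is realized by $\bigO(b)$ layers of nearest-neighbor SWAPs~\cite{ACG}. Choose one that makes each pair adjacent. Delete all SWAPs that move none of the $2t$ qubits involved. This preserves their trajectories and leaves at most $2t$ SWAPs per layer. Apply these SWAPs, then the gates, then the SWAPs in reverse.
\end{proof}

Routing every layer of a light circuit across its whole region would cost depth $\bigO(b\log\nu)$. We instead run the circuit in a \emph{window}, which consists of $L$ consecutive children along the long side, starting at a corner. Each child is at least half clean, so the window has at least $L\nu^{3/5}/2$ clean qubits. For a suitable $L=\plog\nu$ the circuit fits on these qubits, while avoiding the positions where its inputs start and its outputs must end. The window has sides $\softO(b\nu^{-1/5})$. For large $\nu_0$ it lies in the first half of the region.

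\begin{theorem}[Grid connectivity]\label{thm:grid}
On an $n_1\times n_2$ grid with $n_1\le n_2$ and $n=n_1n_2$, the three encoders and $\dsu nn$ have exact ancilla-free circuits with depth $\bigO(n_2)$ and $\bigO(n)+\softO(n^{2/5}n_2)$ gates. The gate count is $\bigO(n)$ if $n_2/n_1\le n^{1/6}$.
\end{theorem}
\begin{proof}
Consider a $\nu$-light circuit charged to an $a\times b$ region. One layer of long-range SWAPs brings its $\softO(\nu^{2/5})$ inputs into the window, and another delivers its outputs. By Lemma~\ref{lem:route}, this costs depth $\bigO(b)$ and $\softO(\nu^{2/5}b)$ gates. In between, we apply Lemma~\ref{lem:route} inside the window to each of its $\bigO(\log\nu)$ layers. This costs depth $\softO(b\nu^{-1/5})=\bigO(b)$ and
\[
\softO(\nu^{3/5}\cdot b\nu^{-1/5})=\softO(\nu^{2/5}b)
\]
gates. While a block waits for a long lookup, its qubits stay in its window. Only the address is fetched and returned, at the expense of the parent.

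For large $\nu_0$, the long side at least halves from a region to its children. The total depth is therefore $\bigO(n_2)$.

For the gate count, each qubit of the region pays $\softO(\nu^{2/5}/a)$. An inner region of aspect ratio at most 2 has $a\ge\sqrt{\nu/2}\ge h$, so its children again have aspect ratio at most 2. By induction, every region has aspect ratio at most 2 or short side $n_1$. Regions of the first kind cost $\softO(\nu^{-1/10})$ per qubit, which sums to $\bigO(1)$ along a path. Regions of the second kind cost $\softO(\nu^{2/5})/n_1$ per qubit, which sums to $\softO(n^{2/5})/n_1$. Adding the leaves and multiplying by $n$ gives $\bigO(n)+\softO(n^{2/5}n_2)$.

For the long lookups of the root, let $R'$ be the $n_1\times\lfloor n_2/2\rfloor$ rectangle opposite to the window. It is clean and has at least $n/3$ qubits. Its one-hot encoder obeys the bounds just proved, and so does moving $y$ by Lemma~\ref{lem:route}.

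Finally, $n_2/n_1\le n^{1/6}$ implies $n_2\le n^{7/12}$ and thus $n^{2/5}n_2\le n^{59/60}$.
\end{proof}

The unary input is placed according to our numbering of the grid. Any other placement of the $k$ input qubits of $\dsu nk$ adds depth $\bigO(n_2)$ and $\bigO(kn_2)$ gates, by the routing in Lemma~\ref{lem:route}. On the grids of aspect ratio $s\le k$ treated in~\cite{BE22}, Theorem~\ref{thm:grid} gives depth $\bigO(\sqrt{ns})$ and $\bigO(n\sqrt s)$ gates, in place of $\bigO(\sqrt{nk})$ and $\bigO(nk)$.

\subsection{Symmetric states}

\begin{corollary}
Within the bounds of Theorems~\ref{thm:full} and~\ref{thm:grid}, exactly and without ancillas, one can (i) prepare any given symmetric state from $\ket{0^n}$, and (ii) reversibly compress an unknown symmetric state into $\lceil\log(n+1)\rceil$ qubits.
\end{corollary}
\begin{proof}
The inverse Dicke encoder achieves (ii). For (i), let the target be $\sum_\ell\alpha_\ell\dicke n\ell$. It suffices to prepare $\sum_\ell\alpha_\ell\ket{e_\ell}$, and then to apply the inverse one-hot encoder and the Dicke encoder.

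We proceed as for $W$ states~\cite{Cruz}. Take a spanning tree of bounded degree: a balanced binary tree on all-to-all connectivity, or one column together with all rows on a grid. Put its root into $\alpha_0\ket0+\sqrt{1-|\alpha_0|^2}\ket1$. Going down the tree, apply to each edge a rotation in the span of $\ket{10}$ and $\ket{01}$. Choose it so that the child receives the total probability $\sum|\alpha_\ell|^2$ of the qubits $\ell$ in its subtree. One phase gate per qubit completes the state. This takes $\bigO(n)$ gates and depth $\bigO(\log n)$ or $\bigO(n_2)$, respectively.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Together with Lemma~\ref{lem:lower}, our theorems show that for all $1\le k\le n$ the Dicke state unitary $\dsu nk$ has depth $\Theta(\log n)$ on all-to-all connectivity and $\Theta(n_2)$ on grids. The optimal gate count $\Theta(n)$ is attained simultaneously on all-to-all connectivity and on grids of aspect ratio up to $n^{1/6}$. In these settings, encoding the whole symmetric subspace costs only a constant factor more than preparing a $W$ state.

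Two questions remain. First, we have not determined the optimal gate count on thinner grids. On a line we use $\softO(n^{7/5})$ gates, which improves on the $\bigO(kn)$ of~\cite{BE19} only when $k$ exceeds $n^{2/5}$ by a polylogarithmic factor. Second, the sorting network, the amplification steps and the threshold $\nu_0$ make our constants impractical. It would be useful to reach the same bounds with circuits that are competitive for moderate $n$.

\begin{thebibliography}{99}
\bibitem{Dicke} R.~H. Dicke. Coherence in spontaneous radiation processes. \emph{Phys. Rev.} 93, 1954.
\bibitem{Hadfield} S.~Hadfield et al. From the quantum approximate optimization algorithm to a quantum alternating operator ansatz. \emph{Algorithms} 12, 2019.
\bibitem{DQI} S.~P. Jordan et al. Optimization by decoded quantum interferometry. \emph{Nature}, 2025.
\bibitem{BE19} A.~B\"artschi and S.~Eidenbenz. Deterministic preparation of Dicke states. FCT 2019. arXiv:1904.07358.
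\bibitem{BE22} A.~B\"artschi and S.~Eidenbenz. Short-depth circuits for Dicke state preparation. IEEE QCE 2022. arXiv:2207.09998.
\bibitem{Huang} Y.~Huang, W.~Zi, J.~He, Z.~Ye and S.~Zheng. Ancilla-free exact Dicke-state synthesis with optimal size and depth. arXiv:2611.27640, 2026.
\bibitem{LCG} Z.~Liu, A.~M. Childs and D.~Gottesman. Low-depth quantum symmetrization. arXiv:2411.04019, 2024.
\bibitem{GGJ} L.~Gretta, M.~Gupta and M.~R. Joshi. Polylogarithmic-weight Dicke states in QAC$^0$ and arbitrary symmetric states in QAC$^0_f$. arXiv:2604.15298, 2026.
\bibitem{YZ} P.~Yuan and S.~Zhang. Depth-efficient quantum circuit synthesis for deterministic Dicke state preparation. arXiv:2505.15413, 2025.
\bibitem{Cruz} D.~Cruz et al. Efficient quantum algorithms for GHZ and W states, and implementation on the IBM quantum computer. \emph{Adv. Quantum Technol.} 2, 2019.
\bibitem{Childs} A.~M. Childs, E.~Farhi, J.~Goldstone and S.~Gutmann. Finding cliques by quantum adiabatic evolution. \emph{Quantum Inf. Comput.} 2, 2002.
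\bibitem{ZYN} W.~Zi, P.~Yuan and J.~Nie. Exact quantum Hamming-weight computation at optimal depth and minimum width. arXiv:2610.25315, 2026.
\bibitem{LCM} R.~Luo, J.~Chen and X.~Ma. Constant-depth adaptive preparation of Dicke and symmetric states. arXiv:2608.01144, 2026.
\bibitem{BCH} D.~Bacon, I.~L. Chuang and A.~W. Harrow. Efficient quantum circuits for Schur and Clebsch-Gordan transforms. \emph{Phys. Rev. Lett.} 97, 2006.
\bibitem{SU2} An efficient quantum Fourier transform over $SU(2)$. Preprint, arXiv:2612.17727, 2026.
\bibitem{PB} M.~Plesch and V.~Bu\v{z}ek. Efficient compression of quantum information. \emph{Phys. Rev. A} 81, 2010.
\bibitem{Beals} R.~Beals et al. Efficient distributed quantum computing. \emph{Proc. R. Soc. A} 469, 2013. arXiv:1207.2307.
\bibitem{Kretschmer} W.~Kretschmer. Quantum mass production theorems. arXiv:2212.14399.
\bibitem{Rosenthal} G.~Rosenthal. Bounds on the QAC$^0$ complexity of approximating parity. ITCS 2021.
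\bibitem{JV} M.~R. Joshi and F.~Vasconcelos. Constant-depth unitary preparation of Dicke states. arXiv:2601.10693, 2026.
\bibitem{BHMT} G.~Brassard, P.~H{\o}yer, M.~Mosca and A.~Tapp. Quantum amplitude amplification and estimation. \emph{Contemp. Math.} 305, 2002.
\bibitem{ORR} M.~Ozols, M.~Roetteler and J.~Roland. Quantum rejection sampling. ITCS 2012.
\bibitem{Devroye} L.~Devroye. \emph{Non-Uniform Random Variate Generation}. Springer, 1986.
\bibitem{DeSalvo} S.~DeSalvo. Probabilistic divide-and-conquer: deterministic second half. \emph{Adv. Appl. Math.} 92, 2018.
\bibitem{HKP} H.~J. Hoover, M.~M. Klawe and N.~J. Pippenger. Bounding fan-out in logical networks. \emph{J. ACM} 31, 1984.
\bibitem{Bennett} C.~H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Dev.} 17, 1973.
\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Sorting in $c\log n$ parallel steps. \emph{Combinatorica} 3, 1983.
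\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.
\bibitem{Barenco} A.~Barenco et al. Elementary gates for quantum computation. \emph{Phys. Rev. A} 52, 1995.
\bibitem{ACG} N.~Alon, F.~R.~K. Chung and R.~L. Graham. Routing permutations on graphs via matchings. \emph{SIAM J. Discrete Math.} 7, 1994.
\end{thebibliography}

\end{document}
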